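\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,algorithm}
\usepackage[margin=1in]{geometry}
\renewcommand{\Pr}{\operatorname*{\mathbb{P}}}
\newcommand{\Exp}{\operatorname*{\mathbb{E}}}
\newcommand{\eps}{\epsilon}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Hhat}{\hat{H}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Optimal Constants for Estimating Entropy and Support Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of samples needed to estimate the entropy or the support size of a discrete distribution has been known up to constant factors for a decade. We determine the constants, together with the dependence on the failure probability $\delta$. Write $L=\log\frac1\delta$. When every nonzero probability is at least $1/k$, estimating the support size to within $\eps k$ takes
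\[(1+o(1))\,\frac{k}{4\log(k/L)}\,\log^2\frac1{2\eps}\]
samples, for $\eps<\frac12$ that is fixed or tends to $0$ subpolynomially. For entropy on $k$ symbols, the optimal error from $n\gg k/\log(k/L)$ samples is
\[(1+o(1))\left(\frac{\beta\,k}{n\log(k/L)}+\log k\,\sqrt{\frac{L}{2n}}\right)\]
as $\delta\to0$ with $L\le k/\log^3k$, where $\beta\approx0.227$ is a constant from approximation theory. We also obtain the sharp sample complexity for every fixed entropy error. The analysis resembles that of Lee and Valiant for mean estimation: it treats the worst-case Chernoff bound as a linear program, and uses duality so that no constant is lost.
\end{abstract}

\section{Introduction}

Entropy and support size are the two best-studied properties of a discrete distribution. Both can be estimated from about $k/\log k$ samples, far too few to learn a distribution on $k$ symbols~\cite{VV11a}, and the optimal rates are known up to constant factors~\cite{VV11b,JVHW15,WY16,WY19}. The constants have remained open. For support size, the best upper and lower bounds that we know of differ by a factor of about six~\cite{WY19}. For entropy we know of no result that identifies a leading constant in the large-alphabet regime. This paper gives estimators and lower bounds that match to within a factor $1+o(1)$ for both problems.

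\subsection{The Model and Main Results}

We observe $n$ independent samples from an unknown distribution $P=(p_i)$. An \emph{$(\eps,\delta)$-estimator} of a property is a possibly randomized function of the samples that, for every $P$ in a given class, is within $\eps$ of the property with probability at least $1-\delta$. Logarithms are natural, and throughout
\[\delta\le\tfrac13,\qquad L=\log\tfrac1\delta,\qquad K=k/L .\]
Limits are taken along arbitrary sequences of parameters that satisfy the stated conditions.

Let $\eps_H(k,n,\delta)$ be the infimum of the $\eps$ for which the entropy $H(P)=\sum_ip_i\log\frac1{p_i}$ has an $(\eps,\delta)$-estimator over all distributions on $k$ symbols. Its value is governed by an approximation problem. Let $\cB$ be the class of entire functions $F$, real on the real line, such that for some constant $C_0$,
\begin{equation}\label{eq:growth}
|F(y^2)|\le C_0(1+|y|)^{C_0}e^{|\im y|}\qquad\text{for all }y\in\mathbb C .
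\end{equation}
Informally, $F(y^2)$ contains only frequencies in $[-1,1]$. Call $(a,b)\in[0,\infty)^2$ \emph{feasible} if some $F\in\cB$ satisfies
\begin{equation}\label{eq:feasible}
|F(u)-u\log u|\le a+bu\qquad\text{for all }u\ge0 .
\end{equation}
Define
\[\Psi(\tau)=\inf\{a+b\tau:(a,b)\text{ feasible}\},\qquad \Psi(\infty)=\inf\{a:(a,0)\text{ feasible}\},\qquad\beta=\tfrac14\Psi(\infty).\]

\begin{theorem}\label{thm:entropy}
Let $k\to\infty$ with $L\le k/\log^3k$, and suppose that $\tau=\frac{4n\log K}{k}$ is bounded below by a constant $\tau_0>0$. Put
\[\eps_1=\frac{\Psi(\tau)}{\tau},\qquad\eps_2=\log k\,\sqrt{\frac L{2n}} .\]
If $\delta\to0$, or if $\eps_2=o(\eps_1)$, then
\[\eps_H(k,n,\delta)=(1+o(1))(\eps_1+\eps_2).\]
If moreover $\tau\to\infty$, then $\eps_1=(\beta+o(1))\frac{k}{n\log K}$.
\end{theorem}

For support size we use the standard class of discrete distributions whose nonzero probabilities are all at least $1/k$. Let $n_S(k,\eps,\delta)$ be the least $n$ for which the support size has an $(\eps k,\delta)$-estimator over this class. The answer $k/2$ has error at most $k/2$, so only $\eps<\frac12$ is of interest.

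\begin{theorem}\label{thm:support}
Fix $\eps_0<\frac12$. If $K\to\infty$, $\eps\le\eps_0$ and $\log\frac1\eps=o(\log K)$, then
\[n_S(k,\eps,\delta)=(1+o(1))\,\frac{k}{4\log K}\,\log^2\frac1{2\eps}.\]
\end{theorem}

We make four comments on these statements.

First, $\Psi(\tau)/\tau$ decreases continuously and strictly from $\infty$ to $0$ (Lemma~\ref{lem:psi}), and $\eps_2\to0$ whenever $\tau$ is bounded. So for every fixed $\eps>0$, the sample complexity of entropy estimation is $(1+o(1))\frac{\tau_\eps k}{4\log K}$, where $\Psi(\tau_\eps)/\tau_\eps=\eps$. As $\eps\to0$ we have $\tau_\eps/4\sim\beta/\eps$.

Second, the failure probability enters the first term only through $\log(k/L)$. Any $\delta=\exp(-k^{o(1)})$ is therefore free to first order, as long as $\eps_2$ is negligible. On the other hand, the natural guess $\Theta\big(\frac k{\eps\log k}+\frac{L\log^2k}{\eps^2}\big)$ for the high-confidence sample complexity is false. For fixed $\eps$ and $L=k/\log^4k$ it gives $k/\log k$, while the truth is of order $k/\log\log k$.

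Third, Bernstein's limit theorem relating polynomial and entire approximation (see~\cite{Gan08}) identifies $\beta$ with the limit of $m^2$ times the error of the best degree-$m$ uniform approximation to $x\log x$ on $[0,1]$. That limit was studied by Ibragimov, and its numerical value is about $0.227$~\cite{JVHW15}. Our proofs use neither the identification nor the numerical value.

Fourth, our estimators are given $k$ and $\delta$. We do not treat polynomially small $\eps$ for support size, or constant $\delta$ for entropy when $\eps_2$ is not negligible.

\subsection{Our Approach}

Each estimator is built from a sum, over symbols, of a function of the number of times that the symbol was seen. A symbol with expected count $\lambda$ contributes $\lambda\log\lambda$ to an unnormalized entropy, and this quantity has no unbiased estimator. We replace it by its best approximation among functions of $\sqrt\lambda$ whose frequencies are at most $\sigma\approx2\sqrt{\log K}$, and we estimate the approximation without bias. For frequent symbols we pass smoothly to a classical estimator. The lower bound shows that no procedure can make use of a higher frequency.

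\subsection{Motivation: the highest visible frequency}

The following heuristic explains the number $2\sqrt{\log K}$, and with it the factor $4$ in both theorems.

\begin{example}
If $N\sim\Poi(\lambda)$ and $\lambda$ is large, then $\sqrt N$ is roughly $\sqrt\lambda$ plus Gaussian noise of variance $\frac14$. Such noise damps an oscillation $\cos(\sigma\sqrt\lambda)$ by the factor $e^{-\sigma^2/8}$. An average of $k$ independent bounded terms can be trusted, at failure probability $\delta$, down to a scale of about $\sqrt{L/k}$. So the oscillation is visible when $e^{-\sigma^2/8}\gg K^{-1/2}$, that is, when $\sigma^2<4\log K$.
\end{example}

The symbols that decide the error have $\lambda$ near $0$, where this Gaussian picture fails. The threshold is nevertheless exact. The reason is the inequality
\begin{equation}\label{eq:key}
\left|e^{-y^2}\frac{y^{2j}}{j!}\right|\le e^{|y|^2-\re(y^2)}=e^{2(\im y)^2}\qquad(y\in\mathbb C).
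\end{equation}
It says that every Poisson probability, as a function of $y=\sqrt\lambda$, grows off the real axis no faster than a Gaussian of variance $\frac14$. The same exponent controls the coefficients of the estimator (Lemma~\ref{lem:coeff}) and the distance between the hard instances (Lemma~\ref{lem:close}).

\subsection{Key Contributions in Our Construction and Analysis}

Our analysis resembles that of Lee and Valiant's optimal estimator of a real mean~\cite{LV21}. Their analysis has two steps. The estimator is written as the root of two estimating equations, so that a suitable linear combination of the equations is a sum of independent terms. The worst case of the resulting Chernoff bound is then a linear program over the unknown distribution. Its dual is a pointwise inequality with a few multipliers, and strong duality guarantees that no constant is lost.

Both steps have analogues here. The entropy estimator is normalized by a random sample size, which we treat as a second parameter (Section~\ref{sec:psi}). The linear program ranges over histograms with $k$ symbols and total probability $1$. The multipliers of these two constraints become the numbers $a$ and $b$ of~\eqref{eq:feasible} (Section~\ref{sec:duality}).

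The new ingredient is that this program can be solved in the limit. Its dual solutions become the class $\cB$, and its primal solutions become pairs of distributions that $\cB$ cannot tell apart. Earlier constructions use polynomials of degree $c_1\log k$ on an interval of length $c_2\log k$, and the constants allowed in the upper and lower bounds differ. We let the interval grow much faster than $\log k$. Only the frequency of the polynomial near $0$ then matters, and the two bounds meet.

\section{Related Work}

Paninski~\cite{Pan04} showed that entropy can be estimated from $o(k)$ samples. Valiant and Valiant~\cite{VV11a} proved that $\Theta(k/\log k)$ samples are necessary and sufficient, for fixed accuracy, for both entropy and support size. In~\cite{VV11b} they related linear estimators to lower bounds through linear programming duality. Jiao, Venkat, Han and Weissman~\cite{JVHW15} and Wu and Yang~\cite{WY16} used best polynomial approximation to show that the minimax root mean squared error for entropy has order $\frac k{n\log k}+\frac{\log k}{\sqrt n}$.

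The closest result to Theorem~\ref{thm:support} is that of Wu and Yang~\cite{WY19}. For constant $\delta$, and $\eps\to0$ with $\eps=k^{-o(1)}$, they place $n_S$ between about $0.068$ and $0.40$ times $\frac k{\log k}\log^2\frac1\eps$. Theorem~\ref{thm:support} shows that the constant is $\frac14$. Our lower bound starts from their moment-matching construction, and improves the estimate of how hard its instances are to distinguish. Estimators with exponentially small failure probability were studied in~\cite{ADOS17,HO19}. In particular, Hao and Orlitsky~\cite{HO19} obtained near-optimal dependence on $\delta$, without matching constants.

Proving lower bounds for nonsmooth functionals by matching moments goes back to Lepski, Nemirovski and Spokoiny~\cite{LNS99}. Cai and Low~\cite{CL11} obtained a sharp minimax constant, in terms of Bernstein's constant, for the $\ell_1$ norm of a bounded Gaussian mean vector. Theirs is the closest precedent we know for a constant such as $\beta$. Polyanskiy and Wu~\cite{PW19} developed a general duality between estimators and two-point lower bounds. They solved several of the resulting programs by complex analysis, and our use of the growth of Poisson transforms in the complex plane is in that tradition. The estimator that we use for frequent symbols is due to Grassberger~\cite{Gra88}.

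Sharp constants are also known for uniformity testing~\cite{GP22}, and for mean estimation under moment constraints, where van Parys and Zwart~\cite{vPZ26} recently derived exact error exponents by convex duality.

\section{Our Estimator}

This section defines the entropy estimator. The estimator for support size is simpler and appears in Section~\ref{sec:support}.

In all proofs, $\eta>0$ is a small fixed number that is sent to $0$ at the end. Constants $C$ and $O(\cdot)$ may depend on $\tau_0$ and $\eps_0$, and $o(\cdot)$ may also depend on $\eta$. Inequalities are asserted for all sufficiently large $K$. Note that $\tau\ge\tau_0$ implies $n/L\ge\tau_0K/(4\log K)\to\infty$.

Let $\gamma$ be Euler's constant. Put $G_0=0$ and $G_j=j\big(\sum_{l=1}^{j-1}\frac1l-\gamma\big)$ for $j\ge1$.

\begin{algorithm}[ht]
\floatname{algorithm}{Estimator}
\caption{The Entropy Estimator}\label{alg:main}
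\vspace{2mm}
\quad Inputs: $n$ samples, the alphabet size $k$, the failure probability $\delta$, and a slack $\eta$.
\begin{enumerate}
\item Let $\sigma^2=4(1-\eta)\log K$ and $\theta=1-\sigma^{-4}$. Let $(F,a,b)$ attain $\Psi(\tau)$. Define $t_j$ and $e_j$ by
\[e^\lambda F(\sigma^2\lambda)=\sum_{j\ge0}t_j\frac{\lambda^j}{j!},\qquad e_j=(1-\theta^j)\,G_j+\theta^j\Big(\frac{t_j}{\sigma^2}-j\log\sigma^2\Big).\]
\item Draw $N\sim\Poi(\mu)$, where $\mu=(1-\eta)n$. If $N=0$ or $N>n$, output $0$. Otherwise let $N_i$ be the number of occurrences of symbol $i$ among the first $N$ samples.
\item Output $\Hhat=\log N-\frac1N\sum_{i=1}^ke_{N_i}$.
\end{enumerate}
\end{algorithm}

\subsection{What the Estimator Does}

If $e_j$ were $j\log j$, Step 3 would return the empirical entropy. Instead $e_j$ blends two estimators of $\lambda\log\lambda$. The first, $G_j$, has bias at most $e^{-\lambda}$, so it is excellent for frequent symbols. The second is unbiased for $\sigma^{-2}F(\sigma^2\lambda)-\lambda\log\sigma^2$, which by~\eqref{eq:feasible} is within $a/\sigma^2+b\lambda$ of $\lambda\log\lambda$. The weight $\theta^j$ moves from the second estimator to the first at counts around $\sigma^4$, and it does so slowly enough to add almost no bias.

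\subsection{Structural Properties of the Approximation Problem}

The next two lemmas show, among other things, that Step 1 is well defined. They are proved in Appendix~\ref{app:psi}.

\begin{lemma}\label{lem:compact}
Suppose $F\in\cB$ and $|F(u)|\le A(1+u)^2$ for $u\ge0$. Then $|F(y^2)|\le A(1+|y|)^4e^{|\im y|}$ for all $y\in\mathbb C$. Consequently, any sequence of such functions with a common $A$ has a subsequence that converges locally uniformly to a member of $\cB$.
\end{lemma}

\begin{lemma}\label{lem:psi}
For every $\tau\in(0,\infty]$ the infimum defining $\Psi(\tau)$ is attained, and $0<\Psi(\tau)\le2$. For $\tau\ge\tau_0$, a minimizer $F$ satisfies~\eqref{eq:growth} with $C_0$ depending only on $\tau_0$. The function $\Psi$ is nondecreasing and continuous on $(0,\infty]$, and $\Psi(\tau)/\tau$ decreases strictly from $\infty$ to $0$.
\end{lemma}

\subsection{The Estimator as a Two-Parameter $\psi$-Estimator}\label{sec:psi}

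For the analysis, extend the sample to an infinite i.i.d.\ sequence $X_1,X_2,\dots$. The counts $N_i$ are then independent, with $N_i\sim\Poi(\lambda_i)$ and $\lambda_i=\mu p_i$. When $0<N\le n$, the pair $(\Hhat,N)$ is the root of the two functions
\[\psi_1(h,\nu)=\sum_{i=1}^k\big(e_{N_i}+N_i(h-\log\nu)\big),\qquad\psi_2(\nu)=\sum_{i=1}^kN_i-\nu .\]
We evaluate the combination $\psi_1-\psi_2$ at the true values $(H(P),\mu)$. Define the Poisson deviance $D(j,\lambda)=j\log\frac j\lambda-j+\lambda$, with $D(0,0)=0$, and let
\[Z(j,\lambda)=e_j-j\log j+D(j,\lambda).\]
On one hand, the combination equals $N(H(P)-\Hhat)+D(N,\mu)$. On the other hand, it equals $\sum_iZ(N_i,\lambda_i)-\sum_iN_i\big(\log\frac1{p_i}-H(P)\big)$. Writing $\iota(x)=\log\frac1{p_x}$, we obtain
\begin{equation}\label{eq:identity}
N\big(\Hhat-H(P)\big)=\sum_{t=1}^N\big(\iota(X_t)-H(P)\big)\;-\;\sum_{i=1}^kZ(N_i,\lambda_i)\;+\;D(N,\mu).
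\end{equation}
The first sum will give $\eps_2$, the second will give $\eps_1$, and the last term is negligible. We will use the usual Chernoff bound for the two tails of a Poisson variable in the form
\begin{equation}\label{eq:deviance}
\Pr\big(D(\Poi(\lambda),\lambda)>t\big)\le2e^{-t}.
\end{equation}

\section{Analyzing the Estimator and Proving Its Optimality}

Theorem~\ref{thm:entropy} follows from the next two propositions by letting $\eta\to0$. Its last sentence follows from the continuity of $\Psi$ at $\infty$.

\begin{proposition}\label{prop:upper}
Under the hypotheses of Theorem~\ref{thm:entropy}, Estimator~\ref{alg:main} has error at most $(1+O(\eta))(\eps_1+\eps_2)$ with probability at least $1-\delta$, for every $P$.
\end{proposition}

\begin{proposition}\label{prop:lower}
Under the hypotheses of Theorem~\ref{thm:entropy}, $\eps_H(k,n,\delta)\ge(1-O(\eta))(\eps_1+\eps_2)$.
\end{proposition}

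We state the lemmas behind the propositions here and prove them in Section~\ref{sec:lemmas}. The first bounds the coefficients, and the second is the pointwise form of the Chernoff bound.

\begin{lemma}\label{lem:coeff}
Let $F$ satisfy~\eqref{eq:growth}, let $\sigma\ge2$ and $\theta=1-\sigma^{-4}$, and define $t_j$ by $e^\lambda F(\sigma^2\lambda)=\sum_jt_j\lambda^j/j!$. Then, with $C$ depending only on $C_0$,
\[\sup_j\theta^j|t_j|\le\sigma^Ce^{\sigma^2/8},\qquad\text{and}\qquad\Exp_{J\sim\Poi(\lambda)}\theta^Jt_J=e^{-(1-\theta)\lambda}F(\theta\sigma^2\lambda).\]
\end{lemma}

\begin{lemma}\label{lem:chernoff}
In Estimator~\ref{alg:main} there is $B=\sigma^{O(1)}e^{\sigma^2/8}$ such that, for all $\lambda\ge0$ and $|\alpha|\le1/(CB)$,
\[\log\Exp_{J\sim\Poi(\lambda)}e^{\alpha Z(J,\lambda)}\le|\alpha|\Big(\frac a{\sigma^2}+b\lambda+\frac2{\sigma^4}\Big)+C\alpha^2B^2 .\]
\end{lemma}

The lower bound needs three more lemmas. The first extracts hard instances from the linear program.

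\begin{lemma}\label{lem:dual}
Let $m\to\infty$ and $\tau_m\to\tau_\infty\in(0,\infty]$. There are probability measures $\pi_0,\pi_1$ on $[0,4m^2]$, with the same first $m$ moments and with mean at most $\tau_m$, such that
\[\int u\log u\;d(\pi_1-\pi_0)\ge2\Psi(\tau_\infty)-o(1).\]
\end{lemma}

The second shows that such instances are hard to tell apart. The \emph{overlap} of two discrete laws $M_0,M_1$ is $\sum_x\min(M_0(x),M_1(x))$. It is the least possible sum of the two error probabilities of a test between them.

\begin{lemma}\label{lem:close}
Let $K\to\infty$, $\sigma^2=4(1+\eta)\log K$, $m=\lceil\sigma^4\rceil$, and $0\le u_0=o(\log^2K)$. Let $\pi_0,\pi_1$ be probability measures on $[0,4m^2]$ with the same first $m$ moments. For $h\in\{0,1\}$ put
\[\tilde\pi_h=(1-m^{-3})\,\pi_h+m^{-3}\,\mathrm{Uniform}[u_0,u_0+80m^2].\]
Draw $u_1,\dots,u_{k_1}$ independently from $\tilde\pi_h$, where $k_1\le k$, and then draw independent counts $\Poi(u_i/\sigma^2)$.
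\begin{enumerate}
\item The overlap of the two laws of the count vector is at least $\frac12e^{-o(L)}$, and is also at least $\frac52\delta$.
\item If $|g|\le\sigma^{O(1)}$ on the support of $\tilde\pi_h$, then $\sum_ig(u_i)$ is within $\xi=kK^{-2/5}$ of its mean with probability $1-o(\delta)$.
\end{enumerate}
\end{lemma}

The third is the standard reduction from estimation to testing.

\begin{lemma}\label{lem:reduce}
Let $n/L\to\infty$. For $h\in\{0,1\}$, let $\Pi_h$ be a law on intensity vectors $(\lambda_i)$, and let $M_h$ be the resulting law of independent Poisson counts. Suppose that, with $\Pi_h$-probability $1-o(\delta)$, we have $\sum_i\lambda_i\ge(1+\eta)n$, the normalized vector lies in the given class, and its property value lies in a set $I_h$. If $I_0$ and $I_1$ are at distance more than $2\eps$, and $M_0,M_1$ have overlap at least $\frac52\delta$, then there is no $(\eps,\delta)$-estimator from $n$ samples.
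\end{lemma}

We now prove the two propositions.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We bound the three terms of~\eqref{eq:identity}.

By~\eqref{eq:deviance}, $D(N,\mu)\le4L$ except with probability $2\delta^4\le\delta/8$. Since $L=o(n)$, this event implies $N=(1+o(1))\mu$, and hence $0<N\le n$. Also $4L=o(k/\sigma^2)$.

Next, add the inequality of Lemma~\ref{lem:chernoff} over the $k$ symbols, using $\sum_i\lambda_i=\mu$. Apply Markov's inequality with $\alpha=\pm B^{-1}\sqrt{L/k}$, which is allowed because $L/k\to0$. Except with probability $\delta/8$,
\[\Big|\sum_iZ(N_i,\lambda_i)\Big|\le\frac{ka}{\sigma^2}+b\mu+\frac{2k}{\sigma^4}+O\big(B\sqrt{kL}\big).\]
Since $e^{\sigma^2/8}=K^{(1-\eta)/2}$, we have $B\sqrt{kL}=k\sigma^{O(1)}K^{-\eta/2}=o(k/\sigma^2)$. After division by $N$, the two terms bounded so far contribute at most
\[(1+O(\eta))\,\frac{a+b\tau+o(1)}\tau=(1+O(\eta))\,\eps_1,\]
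where we used $a+b\tau=\Psi(\tau)\ge\Psi(\tau_0)>0$.

Finally, condition on $N$, and split $\iota=\min(\iota,\log k)+(\iota-\log k)_+$. The first part lies in $[0,\log k]$. By Hoeffding's inequality, its sample average is within $\log k\sqrt{\log(4/\delta)/(2N)}$ of its mean except with probability $\delta/2$. For the second part,
\[\Pr(\iota(X_1)>\log k+t)=\sum_{i:\,p_i<e^{-t}/k}p_i\le e^{-t}.\]
By Bernstein's inequality, its average is within $O(\sqrt{L/N})=o(\eps_2)$ of its mean except with probability $\delta/8$. If $\delta\to0$, the two parts total $(1+O(\eta))\eps_2$. In the other case of the theorem they total $O(\eps_2)=o(\eps_1)$. The failure probabilities add up to less than $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
By passing to a subsequence we may assume $\tau\to\tau_\infty\in(0,\infty]$. If $\tau_\infty<\infty$, then $\log k\le K^{1/3}$ gives $\eps_2^2=\frac{2\log^2k\log K}{\tau K}\to0$, so $\eps_2=o(\eps_1)$. It therefore suffices to treat two cases:
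\[\text{(A)}\quad\eps_2=o(\eps_1);\qquad\qquad\text{(B)}\quad\tau\to\infty\text{ and }\delta\to0 .\]

\emph{The instances.} Take $\sigma$ and $m$ as in Lemma~\ref{lem:close}, with $u_0=0$. Let $\tau'=\tau$ if $\tau_\infty<\infty$, and $\tau'=\sqrt\tau$ otherwise. Take $\pi_0,\pi_1$ from Lemma~\ref{lem:dual} with $\tau_m=\tau'$.

Divide the alphabet into $k_2=\lceil k/\log k\rceil$ medium symbols, one heavy symbol, and $k_1=k-k_2-1$ light symbols. Under $\Pi_h$ the light symbols have intensities $u_i/\sigma^2$, with $u_i$ drawn independently from $\tilde\pi_h$. Their expected total intensity $w$ does not depend on $h$, and
\[w\le k\big(\tau'+O(1/m)\big)/\sigma^2\le n\tau'/\tau .\]
Put $n'=(1+2\eta)n$ and $r=n'-w>0$. Let $x=0$ in case (A), and $x=(1-\eta)\sqrt{2L/r}$ in case (B). In case (B) we have $r=(1-o(1))n'$ and $x\to0$. Under $\Pi_0$, the medium symbols share the intensity $r(1+x)/2$ equally, and the heavy symbol has intensity $r(1-x)/2$. Under $\Pi_1$ these two amounts are exchanged.

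\emph{The entropies are separated.} With $S=\sum_i\lambda_i$ and $T=\sum_i\lambda_i\log\lambda_i$, the normalized vector has entropy $\log S-T/S$. Let $T_h$ be the mean of $T$ under $\Pi_h$. The first moments of $\pi_0$ and $\pi_1$ agree, so
\[T_1-T_0=\frac{k_1(1-m^{-3})}{\sigma^2}\int u\log u\;d(\pi_1-\pi_0)+rx\log k_2\;\ge\;2n'(1-O(\eta))(\eps_1+\eps_2).\]
By part 2 of Lemma~\ref{lem:close}, with probability $1-o(\delta)$ we have $|S-n'|\le\xi$ and $|T-T_h|\le\xi$. Since $\xi=o(n)$, this gives $S\ge(1+\eta)n$. Also $|T|/S\le\log S+\log k=O(\log n)$. Hence the entropy is
\[\log n'-\frac{T_h}{n'}+O\Big(\frac{\xi\log n}n\Big).\]
If $n\le k^3$, then $\log n\le3K^{1/3}$, and the error term is $o\big(k/(n\log K)\big)=o(\eps_1)$. If $n>k^3$, it is $O(n^{-2/3}\log n)=o(\eps_2)$. So the entropies under $\Pi_0$ and $\Pi_1$ lie in sets at distance at least $2(1-O(\eta))(\eps_1+\eps_2)$.

\emph{The counts overlap.} In case (A), only the light symbols differ between the hypotheses, and Lemma~\ref{lem:close} gives overlap at least $\frac52\delta$.

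In case (B), the overlap of product laws is at least the product of the overlaps, so it remains to treat the medium and heavy symbols. Their total counts $(U,V)$ are a sufficient statistic, with log-likelihood ratio $2(U-V)\operatorname{artanh}x$. The geometric mean of the two laws of $(U,V)$ equals $\exp\big(-r(1-\sqrt{1-x^2})\big)$ times the law of two independent $\Poi(r\sqrt{1-x^2}/2)$ variables $U',V'$. The overlap of the two laws is therefore
\[e^{-r(1-\sqrt{1-x^2})}\,\Exp e^{-|U'-V'|\operatorname{artanh}x}\;\ge\;\exp\big(-(1-\eta)^2L-o(L)\big),\]
by Jensen's inequality and $\Exp|U'-V'|\le\sqrt r$. Multiplying by the overlap $\frac12e^{-o(L)}$ of the light symbols leaves more than $\frac52\delta$.

In both cases Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:coeff}--\ref{lem:reduce}}\label{sec:lemmas}

\subsection{Linear Programming and Duality: Proof of Lemma~\ref{lem:dual}}\label{sec:duality}

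We first explain where~\eqref{eq:feasible} comes from. Let $\Phi(\lambda)$ be the left side of Lemma~\ref{lem:chernoff}. The Chernoff bound for the second sum in~\eqref{eq:identity} depends on $P$ only through $\sum_i\Phi(\lambda_i)$, which is linear in the histogram $\chi$ of the intensities. Relaxing $\chi$ to an arbitrary positive measure, weak duality bounds the worst case:
\[\sup\Big\{\int\Phi\,d\chi:\int d\chi\le k,\ \int\lambda\,d\chi\le\mu\Big\}\;\le\;\inf\big\{Ak+A'\mu:\ A,A'\ge0,\ \Phi(\lambda)\le A+A'\lambda\ \ \forall\lambda\ge0\big\}.\]
While the frequency stays below $2\sqrt{\log K}$, the fluctuations are negligible, and $\Phi(\lambda)$ is essentially $\alpha$ times the bias. After the rescaling $u=\sigma^2\lambda$, the right side, optimized over estimators, becomes the definition of $\Psi(\tau)$. Lemma~\ref{lem:chernoff} makes this direction rigorous. Lemma~\ref{lem:dual} uses strong duality to show that it has no slack.

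\begin{proof}[Proof of Lemma~\ref{lem:dual}]
On the continuous functions on $I=[0,4m^2]$, consider the norm
\[\|f\|=\inf\{a+b\tau_m:\ a,b\ge0,\ |f(u)|\le a+bu\text{ on }I\}.\]
It is equivalent to the supremum norm. The dual norm of a signed measure $\omega$ is $\max\big(|\omega|(I),\ \tau_m^{-1}\int u\,d|\omega|\big)$. Let $\Delta_m$ be the distance, in this norm, from $u\log u$ to the polynomials of degree at most $m$. By the Hahn--Banach theorem there is an $\omega$ of dual norm at most $1$ that annihilates these polynomials and has $\int u\log u\,d\omega=\Delta_m$.

Since $\omega$ annihilates $1$ and $u$, its positive and negative parts have equal masses, at most $\frac12$, and equal first moments, at most $\tau_m/2$. Let $\pi_1$ and $\pi_0$ be twice the positive and twice the negative part, with the missing mass placed at $0$. These measures have all the required properties, provided that $\liminf\Delta_m\ge\Psi(\tau_\infty)$.

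To prove this, pass to a subsequence on which $\Delta_m$ tends to its lower limit, which we may assume is finite. Choose polynomials $q_m$ of degree at most $m$ with $|q_m(u)-u\log u|\le a_m+b_mu$ on $I$ and $a_m+b_m\tau_m\le\Delta_m+\frac1m$. We may assume that $(a_m,b_m)\to(a,b)$. If $\tau_\infty=\infty$, then $b=0$. Define
\[F_m(y^2)=q_m\big(4m^2\sin^2\tfrac y{2m}\big).\]
The right side is a polynomial of degree at most $m$ in $\cos(y/m)$, so $F_m\in\cB$. For real $y$, the argument of $q_m$ lies in $I$, is at most $y^2$, and tends to $y^2$. Hence $|F_m(u)|\le A(1+u)^2$ for $u\ge0$, with $A$ independent of $m$. By Lemma~\ref{lem:compact}, a subsequence converges to some $F\in\cB$, and this $F$ satisfies~\eqref{eq:feasible}. So $(a,b)$ is feasible, and $\Psi(\tau_\infty)\le\lim\Delta_m$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:coeff} and~\ref{lem:chernoff}}

\begin{proof}[Proof of Lemma~\ref{lem:coeff}]
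The identity follows by evaluating the defining series at $\theta\lambda$ and multiplying by $e^{-\lambda}$. For the bound, $|t_0|\le C_0$. For $j\ge1$, apply Cauchy's estimate on the circle $|\lambda|=j$, write $\lambda=y^2$, and use $j!\le e\sqrt j\,(j/e)^j$:
\begin{align*}
|t_j|&\le e\sqrt j\,\max_{|\lambda|=j}e^{\re\lambda-|\lambda|}\,|F(\sigma^2\lambda)|\\
&\le eC_0\sqrt j\,(1+\sigma\sqrt j)^{C_0}\max_ye^{\sigma|\im y|-2(\im y)^2}\;=\;eC_0\sqrt j\,(1+\sigma\sqrt j)^{C_0}e^{\sigma^2/8}.
\end{align*}
Since $\theta^j\le e^{-j/\sigma^4}$, any fixed power of $j$ multiplied by $\theta^j$ is at most $\sigma^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chernoff}]
Let $J\sim\Poi(\lambda)$ and $Z=Z(J,\lambda)$. We first bound $\Exp Z$, which equals $\Exp e_J-\lambda\log\lambda$.

The expected $J$th harmonic number is $\int_0^\lambda\frac{1-e^{-t}}t\,dt=\gamma+\log\lambda+\int_\lambda^\infty\frac{e^{-t}}t\,dt$. Using $\Exp[Jf(J)]=\lambda\Exp f(J+1)$, we get
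\[\Exp G_J=\lambda\log\lambda+g(\lambda),\qquad\text{where}\quad g(\lambda)=\lambda\int_\lambda^\infty\frac{e^{-t}}t\,dt\in[0,e^{-\lambda}].\]
Let $f(\lambda)=\sigma^{-2}F(\sigma^2\lambda)-\lambda\log\sigma^2$. This is the mean of $t_J/\sigma^2-J\log\sigma^2$, and $|f(\lambda)-\lambda\log\lambda|\le a/\sigma^2+b\lambda$. Multiplying a sequence by $\theta^j$ replaces its Poisson mean $\varphi(\lambda)$ by $e^{-(1-\theta)\lambda}\varphi(\theta\lambda)$. Therefore
\[\Exp Z=e^{-(1-\theta)\lambda}\big(f(\theta\lambda)-\theta\lambda\log(\theta\lambda)\big)+\Big(g(\lambda)-e^{-(1-\theta)\lambda}g(\theta\lambda)\Big).\]
The first term has absolute value at most $a/\sigma^2+b\lambda$. The second is $q(1)-q(\theta)$, where $q(t)=e^{-(1-t)\lambda}g(t\lambda)$. With $z=t\lambda$, and using $zg'(z)=g(z)-ze^{-z}$,
\[|q'(t)|\le\frac1t\,\big|g(z)-z\big(e^{-z}-g(z)\big)\big|\le\frac1t,\]
because both $g(z)$ and $z(e^{-z}-g(z))$ lie in $[0,1]$. So the second term is at most $2\sigma^{-4}$ in absolute value.

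It remains to bound the fluctuations. The standard bounds on harmonic numbers give $|G_j-j\log j|\le1$. With Lemmas~\ref{lem:psi} and~\ref{lem:coeff}, this gives $|e_j-j\log j|\le B$ for all $j$, where $B=\sigma^{O(1)}e^{\sigma^2/8}\ge1$. By~\eqref{eq:deviance}, $\Pr(|Z|>B+t)\le2e^{-t}$. Thus $Z-\Exp Z$ is sub-exponential at scale $O(B)$, and $\log\Exp e^{\alpha(Z-\Exp Z)}\le C\alpha^2B^2$ for $|\alpha|\le1/(CB)$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:close} and~\ref{lem:reduce}}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
Let $Q_h$ be the law of a single count, and put $\Lambda=4m^2/\sigma^2$. Under $\pi_h$ the intensity $\lambda=u/\sigma^2$ lies in $[0,\Lambda]$.

We first approximate each Poisson probability by a polynomial. Fix $j$, substitute $\lambda=\Lambda\sin^2(\phi/2)$, and regard $e^{-\lambda}\lambda^j/j!$ as a function of $\phi$. It is entire, even and $2\pi$-periodic. By~\eqref{eq:key} with $y=\sqrt\Lambda\sin(\phi/2)$, its modulus on the strip $|\im\phi|\le t$ is at most
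\[R=\exp\big(2\Lambda\sinh^2(t/2)\big)=\exp\big(\Lambda(\cosh t-1)\big).\]
Its $l$th Fourier coefficient is therefore at most $Re^{-|l|t}$ in modulus. The terms with $|l|\le m$ add up to a polynomial in $\lambda$ of degree at most $m$. The other terms add up to at most $2Re^{-mt}/t$ for real $\phi$.

Take $t=m/\Lambda=\sigma^2/(4m)$. Then $mt=\sigma^2/4$, and $\Lambda(\cosh t-1)\le\Lambda(t^2/2+t^4)\le\sigma^2/8+1$. The polynomial has the same mean under $\pi_0$ and $\pi_1$, and the uniform component is common to both mixtures. Hence
\begin{equation}\label{eq:pmf}
|Q_0(j)-Q_1(j)|\le\sigma^Ce^{-\sigma^2/8}\qquad\text{for all }j .
\end{equation}

Next we bound $Q_h(j)$ from below, for $j\le10\Lambda$. In the uniform component, $\lambda$ is uniform on $[\lambda_0,\lambda_0+20\Lambda]$, where $\lambda_0=u_0/\sigma^2=o(\log K)$. We have $\Pr(\Poi(\lambda_0+\lambda)=j)\ge e^{-\lambda_0}\Pr(\Poi(\lambda)=j)$, and
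\[\int_0^{20\Lambda}\Pr(\Poi(\lambda)=j)\,d\lambda=\Pr(\Poi(20\Lambda)>j)\ge\tfrac12 .\]
So $Q_h(j)\ge m^{-3}e^{-\lambda_0}/(40\Lambda)=K^{-o(1)}$.

For the remaining $j$, we have $\sum_{j>10\Lambda}|Q_0(j)-Q_1(j)|\le2\Pr(\Poi(\Lambda)>10\Lambda)\le2e^{-\Lambda}$. Combining these bounds with~\eqref{eq:pmf},
\[\sum_j\Big(\sqrt{Q_0(j)}-\sqrt{Q_1(j)}\Big)^2\le K^{o(1)}e^{-\sigma^2/4}+2e^{-\Lambda}\le K^{-1-\eta+o(1)}=o(L/k).\]
The Hellinger affinity $\rho=\sum_x\sqrt{M_0(x)M_1(x)}$ of the two laws of the count vector is multiplicative over coordinates, so $\rho\ge e^{-o(L)}$. The overlap is at least $1-\sqrt{1-\rho^2}\ge\rho^2/2$. Along a subsequence with $L\to\infty$ this is much larger than $\delta$. Along a subsequence with $L$ bounded, the overlap tends to $1$, whereas $\frac52\delta\le\frac56$. This proves part 1.

Part 2 is Hoeffding's inequality. The failure probability is at most $2\exp\big(-\xi^2/(k\sigma^{O(1)})\big)=2\exp\big(-LK^{1/5}/\sigma^{O(1)}\big)$, which is $o(\delta)$ because $L\ge1$.
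\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Suppose an $(\eps,\delta)$-estimator exists. Given the counts, list the corresponding observations in uniformly random order. Conditionally on the intensities and on the total count, this list is an i.i.d.\ sample from the normalized vector. If $\sum_i\lambda_i\ge(1+\eta)n$, the list has fewer than $n$ entries with probability $e^{-\Omega(\eta^2n)}=o(\delta)$. Run the estimator on the first $n$ entries, and report the $h$ for which $I_h$ is closer to the estimate. Each error probability of this test is at most $\delta+o(\delta)$. So the overlap is at most $2\delta+o(\delta)$, a contradiction.
\end{proof}

\section{Support Size: Proof of Theorem~\ref{thm:support}}\label{sec:support}

For support size, the limiting approximation problem has a solution in closed form. It is a limit of Chebyshev's solution of the following classical problem.

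\begin{fact}[Chebyshev; see~\cite{Tim63}, Section 2.11]\label{fact:cheb}
For $0<A<A'$ and $m\ge1$, the least uniform error on $[A,A']$ of a polynomial approximation to $1/u$ of degree at most $m-1$ is
\[\frac{A'-A}{2AA'}\left(\frac{\sqrt{A'}-\sqrt A}{\sqrt{A'}+\sqrt A}\right)^{m-1}.\]
\end{fact}

Write $\ell=\log\frac1{2\eps}$. By hypothesis, $\ell$ is bounded below by a positive constant, and $\ell=o(\log K)$.

\subsection{The Upper Bound}

Let $s=(1+\eta)\ell$, and define
\[F(u)=\frac{(s^2-v^2)\cos v-2sv\sin v}{2s^2e^s},\qquad\text{where }v^2=u-s^2 .\]
The right side is even in $v$, so $F$ is entire in $u$. Taking $v=is$ gives $F(0)=1$. For $u\ge s^2$ the number $v$ is real, and the numerator is $\re\big(e^{iv}(s+iv)^2\big)$. Hence
\begin{equation}\label{eq:cheb}
|F(u)|\le\frac u{2s^2e^s}\qquad\text{for }u\ge s^2 .
\end{equation}
For complex $u=y^2$ we have $|v|\le|y|+s$ and $2(\im v)^2=|v^2|-\re v^2\le2(\im y)^2+2s^2$. It follows that
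\[|F(y^2)|\le\frac{(s+|v|)^2e^{|\im v|}}{2s^2e^s}\le\frac{(2s+|y|)^2}{2s^2}\,e^{|\im y|}.\]
So~\eqref{eq:growth} holds with $C_0$ depending only on $\eps_0$.

Let $\sigma^2=4(1-\eta)\log K$, and take $\theta$ and $t_j$ as in Lemma~\ref{lem:coeff}. Note that $t_0=1$. Put $\mu=ks^2/(\theta\sigma^2)$ and $n=\lceil(1+\eta)\mu\rceil$. Draw $N\sim\Poi(\mu)$. Since $\mu/L\to\infty$, we have $N\le n$ except with probability $\delta/2$. Form the counts $N_i$ from the first $N$ samples, and output
\[\hat S=\sum_{i:\,N_i\ge1}\big(1-\theta^{N_i}t_{N_i}\big).\]

Because $t_0=1$, the true support size minus $\hat S$ equals $\sum_{i:\,p_i>0}\theta^{N_i}t_{N_i}$. This sum has at most $k$ independent terms, each bounded by $\sigma^Ce^{\sigma^2/8}$. For every symbol in the support, $\theta\sigma^2\mu p_i=s^2kp_i\ge s^2$. By Lemma~\ref{lem:coeff} and~\eqref{eq:cheb}, the mean of the sum has absolute value at most
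\[\sum_i\frac{s^2kp_i}{2s^2e^s}=\frac k2\,e^{-s}\le(2\eps_0)^\eta\,\eps k .\]
By Hoeffding's inequality, except with probability $\delta/2$, the sum differs from its mean by at most $k\sigma^{O(1)}K^{-\eta/2}=o(\eps k)$. The error is therefore at most $\eps k$, and $n_S\le n=(1+O(\eta))\,k\ell^2/(4\log K)$.

\subsection{The Lower Bound}

Let $s=\ell-2\eta$, and take $\sigma$ and $m$ as in Lemma~\ref{lem:close}, with $u_0=s^2$. Let $E$ be the error in Fact~\ref{fact:cheb} for the interval $[s^2,4m^2]$. Since $s^3/m^2\to0$,
\[2s^2E\ge\Big(\frac{2m-s}{2m+s}\Big)^m=(1-o(1))\,e^{-s}.\]
By the Hahn--Banach theorem, there is a signed measure $\omega$ on this interval, of total variation $1$, that annihilates the polynomials of degree at most $m-1$ and has $\int u^{-1}d\omega=E$. Its positive and negative parts $\omega_1$ and $\omega_0$ each have mass $\frac12$.

Following~\cite{WY19}, let $\pi_h$ be the measure $2s^2u^{-1}\omega_h(du)$, which has mass at most $1$, with the missing mass placed at $0$. Then $\pi_0$ and $\pi_1$ have the same first $m$ moments, their mean is $s^2$, and
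\[\pi_1(u>0)-\pi_0(u>0)=2s^2E .\]
The measures $\tilde\pi_h$ of Lemma~\ref{lem:close} are supported on $\{0\}\cup[s^2,\infty)$ and have mean $s^2+o(1)$.

Use $k_1=\lfloor(1-\eta)k\rfloor$ symbols, with intensities $u_i/\sigma^2$. By part 2 of Lemma~\ref{lem:close}, with probability $1-o(\delta)$,
\[(1-2\eta)ks^2\le\sum_iu_i\le ks^2,\]
and the support size is within $\xi=o(\eps k)$ of its mean. The upper bound on $\sum_iu_i$ shows that every nonzero normalized probability is at least $1/k$. The two mean support sizes differ by at least
\[(1-\eta-o(1))\,ke^{-s}=(1-\eta-o(1))\,e^{2\eta}\cdot2\eps k\ge(1+\eta/2)\cdot2\eps k .\]
Let $n=\lfloor(1-4\eta)ks^2/\sigma^2\rfloor$. Then the total intensity is at least $(1+\eta)n$, and $n/L\to\infty$. By Lemmas~\ref{lem:close} and~\ref{lem:reduce}, $n$ samples do not suffice. Hence $n_S\ge(1-O(\eta))\,k\ell^2/(4\log K)$. Letting $\eta\to0$ in the two bounds proves Theorem~\ref{thm:support}.\qed

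\appendix
\section{Proofs of the Structural Properties}\label{app:psi}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
The function $F(y^2)e^{iy}/(y+i)^4$ is holomorphic and of polynomial growth on the closed upper half-plane. On the real line its modulus is at most $A$. By the Phragm\'en--Lindel\"of principle, its modulus is at most $A$ on the whole half-plane. This gives the stated bound for $\im y\ge0$, and the case $\im y<0$ follows by replacing $y$ with $-y$. The second claim is Montel's theorem, since the bound passes to the limit.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:psi}]
We first show that $(2,0)$ is feasible. Let
\[I_0(y)=\int_0^1\frac{\cos ty-1+t^2y^2/2}{t^3}\,dt,\qquad I_1(y)=\int_1^\infty\frac{\cos ty-1}{t^3}\,dt .\]
For real $y\neq0$, the substitution $t\mapsto t/|y|$ gives $I_0(y)+I_1(y)=cy^2+\frac14y^2\log y^2$, where $c=I_0(1)+I_1(1)$. Also $I_1(y)\in[-1,0]$. Define $F(y^2)=4I_0(y)-4cy^2-2$. Then $F\in\cB$, because $|\cos z-1+z^2/2|\le|z|^4e^{|\im z|}$, and $F$ satisfies~\eqref{eq:feasible} with $(a,b)=(2,0)$. Hence $\Psi\le2$.

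If $F$ satisfies~\eqref{eq:feasible}, then $|F(u)|\le(1+a+b)(1+u)^2$ for $u\ge0$. By Lemma~\ref{lem:compact}, the feasible set is therefore closed, and the infimum defining $\Psi(\tau)$ is attained. A minimizer has $a\le2$ and $b\le2/\tau$, so the same lemma gives a constant $C_0$ that depends only on $\tau_0$.

No pair $(0,b)$ is feasible. Such a pair would force $F(0)=0$, so $F(u)/u$ would be bounded near $0$, whereas $\log u$ is not. Every minimizer thus has $a>0$. It follows that $\Psi>0$, and that $\Psi(\tau)/\tau=\min(a/\tau+b)$ is strictly decreasing.

As an infimum of nondecreasing affine functions, $\Psi$ is nondecreasing and concave, and hence continuous on $(0,\infty)$. As $\tau\to\infty$, the minimizers have $b\to0$, and any limit point $(a,0)$ of them is feasible. So $\Psi(\tau)\to\Psi(\infty)$, and $\Psi(\tau)/\tau\to0$. Finally, if $\Psi(\tau)/\tau$ stayed bounded as $\tau\to0$, the minimizers would have a limit point of the form $(0,b)$, which is impossible.
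\end{proof}

\end{document}
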